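\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[FH-finiteness via the Artin--Rees lemma]{FH-finiteness of $F$-pure local rings\\ via the Artin--Rees lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L.~Ma's theorem that the local cohomology modules of an $F$-pure local ring, and of the power series rings over it, have only finitely many Frobenius compatible submodules. The proof uses a Frobenius splitting, the Artin--Rees lemma and the Jacobian criterion, and needs no theory of $F$-modules or Cartier modules. It also shows that in dimension $d$ each such submodule is determined by its elements killed by $\m^{d+1}$.
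\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring of prime characteristic $p$. Each module $H^i_\m(R)$ carries a Frobenius action $F$, and $R$ is called \emph{FH-finite} when each of them has only finitely many submodules $N$ with $F(N)\subseteq N$. Enescu and Hochster \cite{EH} established this property for $F$-pure Gorenstein rings (see also Sharp \cite{Sh}) and for face rings, and they asked whether $F$-purity always suffices. After a partial result of Enescu \cite{En}, the question was settled by Ma. The purpose of this paper is to give a simpler proof of his theorem, which we do in Section 3.

\begin{theorem}[{\cite[Theorem 1.1]{Ma}}]\label{main}
If $(R,\m)$ is an $F$-pure local ring, then $R[[x_1,\dots,x_s]]$ is FH-finite for every $s\geq0$. In other words, $R$ is stably FH-finite.
\end{theorem}

Ma's proof has two halves. The first shows that $H^i_\m(R)$ is anti-nilpotent. This half is elementary; it was streamlined in \cite[Lemma 3.7]{DGN} and generalized in \cite[Theorem 4.1]{DMV}. The second half deduces finiteness from anti-nilpotency by quoting \cite[Theorem 4.15]{EH}. That result rests on Lyubeznik's theory of $F$-finite $F$-modules over a regular ring \cite{Ly}, including his finite length theorem, and on Hochster's theorem that such modules have finitely many submodules \cite{Ho}. For $F$-finite rings one can use instead the structure theory of Cartier modules of Blickle and B\"ockle \cite[Proposition 5.5]{BB}. Every earlier proof of Theorem \ref{main} known to us goes through one of these two theories.

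We replace the second half by two direct arguments. The main point is to keep using the splitting after anti-nilpotency has been proved. Together with the Artin--Rees lemma, the splitting shows that the submodules in question are determined by their intersections with one fixed module of finite length. If the residue field is finite, this already proves the theorem. In general it remains to count simple submodules, and these are generated by solutions of polynomial systems whose Jacobian matrix is the identity. The first argument also gives the following bound, which we have not found in the literature.

\begin{theorem}\label{bound}
Let $(R,\m)$ be an $F$-pure local ring of dimension $d$, and let $H=H^i_\m(R)$. Every $R\{F\}$-submodule $N$ of $H$ is generated over $R\{F\}$ by $(0:_N\m^{d+1})$. The length of $H$ over $R\{F\}$ is at most the length of $(0:_H\m^{d+1})$ over $R$.
\end{theorem}

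Several ideas below come from earlier work. Lemma \ref{stable} is Ma's descending chain argument \cite[Theorem 3.7]{Ma}, written with the operator used in \cite[Lemma 3.7]{DGN}. Absorbing an Artin--Rees constant into a large Frobenius power is the device behind the Brian\c{c}on--Skoda theorem for $F$-pure rings, see \cite[Proposition 4.9]{Hu} and \cite[Theorem 3.2]{HW}. Counting submodules by combining finite length with a finiteness statement for homomorphisms is the strategy of \cite[Section 5]{Ho} and \cite{BB}, and Lemma \ref{simple} adapts the classical proof that a $p$-linear map on a finite-dimensional space has finitely many fixed vectors. We prove all the statements we need, assuming only textbook commutative algebra.

All rings are Noetherian of characteristic $p>0$, and no $F$-finiteness or excellence is assumed. Section 2 fixes notation and recalls two standard facts, Section 3 contains the proofs, and Section 4 gives two examples. The further results of \cite{Ma}, on the punctured spectrum and on localization, are not treated here.

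\section{FH-finiteness and Frobenius splittings}

Write $F_*R$ for $R$ regarded as a module over itself through Frobenius. The ring $R$ is \emph{$F$-pure} if $M\to M\otimes_RF_*R$ is injective for all $R$-modules $M$. It is \emph{$F$-split} if there is an $R$-linear map $\phi\colon F_*R\to R$ with $\phi(1)=1$. For $q=p^e$, the ideal generated by the $q$-th powers of the elements of $\m$ is denoted $\m^{[q]}$.

An \emph{$R\{F\}$-module} is an $R$-module $W$ with an additive map $F\colon W\to W$ such that $F(rw)=r^pF(w)$. Its $R\{F\}$-submodules, the $R$-submodules $N$ with $F(N)\subseteq N$, are also called \emph{$F$-compatible}. Our main example is the Artinian $R$-module $H^i_\m(R)$, with $F$ induced by $R\to F_*R$.

\begin{definition}[{\it cf.} \cite{EH}]
A local ring $(R,\m)$ is \emph{FH-finite} if the set of $F$-compatible submodules of $H^i_\m(R)$ is finite for each $i$. It is \emph{stably FH-finite} if $R[[x_1,\dots,x_s]]$ is FH-finite for all $s\geq0$. An $R\{F\}$-module is \emph{anti-nilpotent} if $F$ is injective on each of its quotients by $F$-compatible submodules.
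\end{definition}

Passing to the completion changes neither $H^i_\m(R)$, nor its submodules, nor $F$. Thus the following well-known fact reduces Theorem \ref{main} to showing that complete $F$-split local rings are FH-finite.

\begin{lemma}\label{reduce}
If $(R,\m)$ is $F$-pure, then the completion $\widehat R[[x_1,\dots,x_s]]$ of the local ring $R[[x_1,\dots,x_s]]$ is $F$-split for every $s\geq0$.
\end{lemma}
\begin{proof}
Let $E$ be the injective hull of $R/\m$. The map $E\to E\otimes_RF_*R$ is injective, and its target equals $E\otimes_{\widehat R}F_*\widehat R$ because $E$ is a union of modules of finite length. Applying $\Hom_{\widehat R}(-,E)$ shows that evaluation at $1$ maps $\Hom_{\widehat R}(F_*\widehat R,\widehat R)$ onto $\widehat R$. So $\widehat R$ has a splitting $\phi$, and $\sum_\alpha a_\alpha x^\alpha\mapsto\sum_\alpha\phi(a_{p\alpha})x^\alpha$ is a splitting of $\widehat R[[x_1,\dots,x_s]]$.
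\end{proof}

Suppose that $R$ has a splitting $\phi$, and let $H=H^i_\m(R)$. Since $H^i_\m(F_*R)=F_*H$, the map $\phi$ induces an additive map $C\colon H\to H$. For $r\in R$ and $h\in H$ we have
\begin{equation}\label{C}
C(r^ph)=rC(h),\qquad C(rF(h))=\phi(r)h .
\end{equation}
The first identity expresses the $R$-linearity of $\phi$. The second is obtained by applying $H^i_\m(-)$ to the composite $R\to F_*R\to R$ given by $a\mapsto ra^p\mapsto\phi(r)a$. In particular, $C\circ F$ is the identity of $H$.

We will use the Artin--Rees lemma in its familiar dual form ({\it cf.} \cite{Ki}).

\begin{lemma}\label{AR}
Let $N\subseteq W$ be Artinian modules over a complete local ring $(R,\m)$. There is an integer $c\geq0$ such that
\[(N:_W\m^k)\subseteq N+(0:_W\m^{k+c})\quad\text{for all }k\geq0.\]
\end{lemma}
\begin{proof}
The Matlis dual $M$ of $W$ is finitely generated. Sending $U\subseteq W$ to the module $U^\perp\subseteq M$ of functionals vanishing on $U$ is an inclusion-reversing bijection on submodules. It turns sums into intersections, and $(U:_WI)^\perp=IU^\perp$ for every ideal $I$. The assertion therefore becomes $N^\perp\cap\m^{k+c}M\subseteq\m^kN^\perp$, which is the Artin--Rees lemma.
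\end{proof}

\section{$F$-pure rings are stably FH-finite}

In the next three statements, $(R,\m)$ is complete and $F$-split, $H=H^i_\m(R)$, and $C$ is the map in \eqref{C}. Choose $n\geq1$ such that $\m$ is generated by $n$ elements, so that $\m^{nq}\subseteq\m^{[q]}$ for every $q=p^e$. Set
\[V=(0:_H\m^{n+1}).\]
This is an $R$-module of finite length, since $H$ is Artinian.

\begin{lemma}\label{stable}
Every $F$-compatible submodule $N\subseteq H$ satisfies $C(N)=N$. Consequently, $H$ is anti-nilpotent.
\end{lemma}
\begin{proof}
Let $N_0=N$, and let $N_{e+1}$ be the $R$-span of $F(N_e)$. These submodules form a descending chain, and $C(N_{e+1})=N_e$ by \eqref{C}. As $H$ is Artinian, $N_e=N_{e+1}$ for some $e$. Applying $C^{e+1}$ to this equality gives $C(N)=N$. Finally, if $F(h)\in N$, then $h=C(F(h))\in N$.
\end{proof}

The key step is the following.

\begin{proposition}\label{key}
If $N\subsetneq N'$ are $F$-compatible submodules of $H$, then $N\cap V\subsetneq N'\cap V$. In particular, $H$ has finite length over $R\{F\}$, at most $\ell_R(V)$.
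\end{proposition}
\begin{proof}
The socle of $N'/N$ is nonzero, so there is $w\in N'\setminus N$ with $\m w\subseteq N$. Take $c$ as in Lemma \ref{AR} for $N\subseteq H$, and fix $q=p^e\geq c$. For $a\in\m$ we have $a^qF^e(w)=F^e(aw)\in N$. Hence $\m^{nq}F^e(w)\subseteq\m^{[q]}F^e(w)\subseteq N$, and by Lemma \ref{AR} we may write
\[F^e(w)=y+z\quad\text{with } y\in N\text{ and }\m^{(n+1)q}z=0.\]
Applying $C^e$ gives $w=C^e(y)+C^e(z)$. By Lemma \ref{stable} we have $C^e(y)\in N$, so $C^e(z)\in N'\setminus N$. Moreover $C^e(z)\in V$, because $aC^e(z)=C^e(a^qz)=0$ for every $a\in\m^{n+1}$.
\end{proof}

\begin{lemma}\label{simple}
Let $W$ be an $R\{F\}$-module which is Artinian over $R$ and on which $F$ is injective, and let $L$ be a simple $R\{F\}$-submodule of $W$. Then only finitely many $R\{F\}$-submodules of $W$ are isomorphic to $L$.
\end{lemma}
\begin{proof}
Let $S=(0:_W\m)$, and pick $0\neq v\in L\cap S$. Since $F(v)\neq0$, it generates $L$ over $R\{F\}$. So there are $r_1,\dots,r_t\in R$ such that $u=v$ solves the equation
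\begin{equation}\label{eq}
u=r_1F(u)+r_2F^2(u)+\dots+r_tF^t(u).
\end{equation}
An isomorphism from $L$ onto a submodule $L'\subseteq W$ sends $v$ to a solution $u\in S$ of \eqref{eq} that generates $L'$. It is therefore enough to show that \eqref{eq} has finitely many solutions in $S$.

Choose a coefficient field $K\subseteq R$, a $K$-basis $b_1,\dots,b_m$ of $S$, and a $K$-linear projection $\pi\colon W\to S$. If $u=\sum_j\lambda_jb_j$ is a solution, with $\lambda_j\in K$, then applying $\pi$ to \eqref{eq} yields
\[\sum_j\lambda_jb_j=\sum_{e=1}^t\sum_j\lambda_j^{p^e}\,\pi\bigl(r_eF^e(b_j)\bigr).\]
Thus $(\lambda_1,\dots,\lambda_m)$ is a common zero of $m$ fixed polynomials over $K$ of the form $X_j-g_j(X_1^p,\dots,X_m^p)$, for $1\leq j\leq m$. Their Jacobian matrix is the identity. Hence their zero set in $\overline K^{\,m}$ has zero tangent space at every point, and so it is finite.
\end{proof}

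\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduce}, it suffices to show that $H=H^i_\m(R)$ has finitely many $F$-compatible submodules when $R$ is complete and $F$-split.

Let $N\subseteq H$ be $F$-compatible. By Proposition \ref{key} and the Jordan--H\"older theorem, the simple $R\{F\}$-submodules of $H/N$ fall into finitely many isomorphism classes. By Lemma \ref{stable}, we may apply Lemma \ref{simple} to $H/N$, so each class is finite. Hence $H/N$ has finitely many simple $R\{F\}$-submodules.

Every $R\{F\}$-submodule of $H$ of length $j+1$ is the preimage of a simple submodule of $H/N$ for some $N$ of length $j$. By induction, there are finitely many $R\{F\}$-submodules of each length. Since the length is at most $\ell_R(V)$, the proof is complete.
\end{proof}

The sharper exponent in Theorem \ref{bound} requires only a better comparison between ordinary and Frobenius powers.

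\begin{proof}[Proof of Theorem \ref{bound}]
By Lemma \ref{reduce}, we may assume that $R$ is complete and $F$-split. We claim that there is $b\geq0$ with $\m^{dq+b}\subseteq\m^{[q]}$ for all $q=p^e$. If $d=0$, take $b$ with $\m^b=0$. If $d\geq1$, the claim may be checked after the faithfully flat extension $R\to R[T]_{\m R[T]}$, which makes the residue field infinite. Then $\m$ has a reduction $J$ generated by $d$ elements, so there is $b$ with $\m^{k+b}\subseteq J^k$ for all $k$. This gives $\m^{dq+b}\subseteq J^{dq}\subseteq\m^{[q]}$.

Now the proof of Proposition \ref{key}, with $q\geq b+c$ and with Lemma \ref{AR} applied to $k=dq+b$, works for $V=(0:_H\m^{d+1})$. This proves the bound on the length. The $R\{F\}$-submodule generated by $N\cap V$ is contained in $N$ and has the same intersection with $V$, so it equals $N$.
\end{proof}

\section{Some examples}

Let $K$ be a field of characteristic $p$. Both rings below are completed face rings, and hence are $F$-split. The first shows that the exponent $d+1$ in Theorem \ref{bound} cannot be lowered.

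\begin{example}
Let $d\geq1$, $A=K[[x_0,\dots,x_d]]$, $g=x_1\cdots x_d$, $f=x_0g$ and $R=A/(f)$. Then $H=H^d_\m(R)$ is the annihilator of $f$ in the top local cohomology module of $A$. Its Frobenius action is $F=f^{p-1}F_A$, where $F_A$ is the action coming from $A$. Since $gF(h)=x_0^{p-1}F_A(gh)$, the submodule $(0:_Hg)$ is $F$-compatible. It is proper, because $H$ is a faithful $R$-module and $g\neq0$ in $R$. It contains $(0:_H\m^d)$, so $(0:_H\m^d)$ does not generate $H$ over $R\{F\}$.
\end{example}

The second example shows that isomorphic simple submodules, as in Lemma \ref{simple}, do occur, and that their number can depend on $p$.

\begin{example}
Let $R=K[[x,y,z]]/(xy,xz,yz)$. The cokernel of the inclusion $R\subseteq K[[x]]\times K[[y]]\times K[[z]]$ is $K^3/K\cong K^2$. The connecting homomorphism embeds it in $H^1_\m(R)$ as an $F$-compatible submodule, with $F(\lambda,\mu)=(\lambda^p,\mu^p)$. Every line in $K^2$ is an $R$-submodule. The $F$-compatible lines are those spanned by $(0,1)$ or by $(1,\mu)$ with $\mu^p=\mu$. There are $p+1$ of them, and they are isomorphic simple $R\{F\}$-modules.
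\end{example}

\begin{thebibliography}{DMV}

\bibitem[BB]{BB} M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. \textbf{661} (2011), 85--123.

\bibitem[DGN]{DGN} A.~De~Stefani, E.~Grifo and L.~N\'u\~nez-Betancourt, \emph{Local cohomology and Lyubeznik numbers of $F$-pure rings}, arXiv:1710.00462.

\bibitem[DMV]{DMV} A.~De~Stefani, L.~Ma and M.~Varbaro, \emph{Herzog ideals and $F$-singularities}, arXiv:2601.06476.

\bibitem[En]{En} F.~Enescu, \emph{A finiteness condition on local cohomology in positive characteristic}, arXiv:1101.4907.

\bibitem[EH]{EH} F.~Enescu and M.~Hochster, \emph{The Frobenius structure of local cohomology}, Algebra Number Theory \textbf{2} (2008), 721--754.

\bibitem[Ho]{Ho} M.~Hochster, \emph{Some finiteness properties of Lyubeznik's $\mathcal F$-modules}, Contemp. Math. \textbf{448} (2007), 119--127.

\bibitem[Hu]{Hu} C.~Huneke, \emph{Uniform bounds in Noetherian rings}, Invent. Math. \textbf{107} (1992), 203--223.

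\bibitem[HW]{HW} C.~Huneke and K.-i.~Watanabe, \emph{Upper bound of multiplicity of F-rational rings and F-pure rings}, arXiv:1310.0584.

\bibitem[Ki]{Ki} D.~Kirby, \emph{Artinian modules and Hilbert polynomials}, Quart. J. Math. Oxford Ser. (2) \textbf{24} (1973), 47--57.

\bibitem[Ly]{Ly} G.~Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. \textbf{491} (1997), 65--130.

\bibitem[Ma]{Ma} L.~Ma, \emph{Finiteness properties of local cohomology for $F$-pure local rings}, Int. Math. Res. Not. IMRN (2014), no.~20, 5489--5509; arXiv:1204.1539.

\bibitem[Sh]{Sh} R.~Y.~Sharp, \emph{Graded annihilators of modules over the Frobenius skew polynomial ring, and tight closure}, Trans. Amer. Math. Soc. \textbf{359} (2007), 4237--4258.

\end{thebibliography}
\end{document}
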